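# EXACT FINITE-SIZE SCALING IN A QUANTUM SPHERICAL MODEL WITH A STRICT CONSTRAINT

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-dimensional quantum spherical model, in which the constraint holds as an operator identity and not only on average, is considered in the fully finite geometry $L^d\times L_\tau^z$, with periodic boundary conditions and in zero field. The Schneider–Stoll–Beck anharmonic crystal is treated along with it, without recourse to an approximating Hamiltonian. For all $1<d/z<3$ we prove that near the quantum critical point the energy levels and the free energy have a scaling limit, common to both models. The limit is expressed through the unique solution of an infinite system of Bethe-type equations. Its scaling function differs from that of the mean spherical model at every distance from the critical point, and the gap on the ordered side is exponentially small instead of algebraic. In two dimensions the free energy of the strict model contains an additive logarithm, whose coefficient is found exactly.

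## I. INTRODUCTION

Near a quantum critical point the inverse temperature acts as a finite size $L_\tau\sim T^{-1/z}$ in imaginary time, where $z$ is the dynamical exponent. Finite-size scaling (FSS) then describes the effects of temperature and of a finite linear size $L$ together. Few interacting models allow this picture to be tested exactly above one dimension. The quantum spherical model [1,2] is the usual testing ground.

Chamati, Danchev, Pisanova and Tonchev [3] derived its scaling functions in the geometry $L^{d-d'}\times\infty^{d'}\times L_\tau^z$ and verified the quantum analog of the Privman–Fisher hypothesis [4]. The theory was later extended to long-range interactions and Casimir amplitudes [5], and is reviewed in Refs. [6,7]. The model has recently been studied on general graphs [8]. In these treatments of quantum FSS the constraint is imposed in the mean, so the Hamiltonian being diagonalized is harmonic.

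The harmonic Hamiltonian stands in for an interacting one: either the strictly constrained model, or the anharmonic crystal of Schneider, Stoll and Beck [9]. The replacement gives the correct free energy per site when the number of sites is infinite [10,11]. Whether it gives the correct finite-size behavior was posed as an open problem in Sec. III of Ref. [3]. Brankov [12] had treated a classical version with infinite-range coupling. In the quantum case the spherical field fluctuates at all frequencies, and the partition function is no longer a single integral. We know of no earlier determination of the scaling limit of either interacting model.

In this paper that limit is obtained for the fully finite system ($d'=0$) in zero field, at all dimensions between the lower and upper quantum critical ones. The answer to the question of Ref. [3] is negative: scaling holds, but with different scaling functions.

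The models are defined in Section II and related to others in Section III. Section IV gives an exact formula for every level of the finite system. The scaling form of the free energy is stated and proved in Section V. Section VI compares it with the mean spherical result and treats the gap and the two-dimensional case. The technical estimates are in Appendices A–C.

## II. THE MODEL

On a periodic hypercubic lattice of $N=L^d$ sites, let

$$
\mathcal H=\frac{\lambda^2}{2}\sum_\ell\mathcal P_\ell^2+\frac12\sum_{\mathbf q}\mathcal J(\mathbf q)|\mathcal S_{\mathbf q}|^2+\frac{u}{4N}\Big(\sum_\ell\mathcal S_\ell^2-N\Big)^2 .\tag{2.1}
$$

Here $\mathcal P_\ell$ and $\mathcal S_\ell$ are canonically conjugate, $\lambda$ is the quantum parameter and $u>0$. The function $\mathcal J$ is continuous, even, and positive except at $\mathbf q=0$, where $\mathcal J(\mathbf q)/|\mathbf q|^\sigma\to1$ with $0<\sigma\le2$. We assume

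$$
z=\sigma/2,\qquad 1<D:=d/z<3 .
$$

Nearest neighbors in two dimensions give $D=2$. Other values of $D$ are realized by long-range forces.

For finite $u$, Eq. (2.1) is the anharmonic crystal. The strict spherical model, $u=\infty$, is the motion on the sphere $\sum_\ell\mathcal S_\ell^2=N$.

Write the real normal coordinates as $\lambda^{1/2}L^{z/2}Q_j$, and let $0=a_0<a_1\le\dots\le a_{N-1}=a_{\max}$ be the numbers $L^\sigma\mathcal J(\mathbf q)$. Then $\mathcal H=\lambda L^{-z}H$, where for the two models respectively

$$
H=-\tfrac12\nabla^2+\tfrac12\sum_ja_jQ_j^2+\frac{(Q^2-R)^2}{4\epsilon},\tag{2.2a}
$$

$$
H=-\tfrac12\nabla^2_{Q^2=R}+\tfrac12\sum_ja_jQ_j^2+\frac{(N-1)(N-3)}{8R},\tag{2.2b}
$$

$$
R=L^{d-z}/\lambda,\qquad \epsilon=L^{d-3z}/(u\lambda).\tag{2.3}
$$

The constant in (2.2b) is the usual energy of confinement to a thin spherical shell.

Put $\mu=\frac12\sum_j\delta_{a_j}$, $\omega=\sqrt{a+\phi}$ and $\omega_j=\sqrt{a_j+\phi}$. The harmonic approximation gives the ground-state energy and the spherical field $\phi>0$ through

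$$
E^{(0)}=\int\omega\,d\mu-\frac{\phi R}2-\frac{\epsilon\phi^2}4,\qquad\int\frac{d\mu}{\omega}=R+\epsilon\phi ,\tag{2.4}
$$

with $\epsilon=0$ for the strict model. We also define

$$
\Sigma(w)=\int\frac{d\mu(a)}{\omega\,(w+a)},\qquad S(s)=-\Sigma(-s),\tag{2.5}
$$

and the random-phase energy

$$
E^{(1)}=\frac1\pi\int_0^\infty dk\times\begin{cases}\ln\big[1+\Sigma(\phi+k^2)/2\epsilon\big],&u<\infty,\\[2pt] \ln\big[k^2\,\Sigma(\phi+k^2)/R\big],&u=\infty .\end{cases}\tag{2.6}
$$

The *scaling limit* is $L\to\infty$ with $u$ and $\beta=\lambda/(TL^z)$ fixed, and with $\lambda$ tuned so that $\phi\to y\in(0,\infty)$. This forces $\lambda\to\lambda_c$, and $y$ parametrizes the critical window. For example, for nearest neighbors in $d=2$ the variable $x=L(1/\lambda-1/\lambda_c)$ is related to $y$ by [3]

$$
4\pi x=-\sqrt y+\sum_{\mathbf l\in\mathbb Z^2\setminus0}\frac{e^{-\sqrt y\,|\mathbf l|}}{|\mathbf l|}.\tag{2.7}
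$$

Small $y$ is the ordered side and large $y$ the disordered side.

Below, $c$ and $C$ are positive constants independent of $L$, and $A\asymp B$ means $cB\le A\le CB$. Since $a_j\asymp j^{2/D}$, the following properties hold in the scaling limit.

- **(P1)** Each $a_j$ converges to the corresponding ordered value of $|2\pi\mathbf k|^\sigma$, $\mathbf k\in\mathbb Z^d$. Also $a_0=0$ and $a_j\ge cj^{2/3}$.
- **(P2)** The sum $\sum_j\omega_j^{-3}$ converges to the same sum for the limiting spectrum.
- **(P3)** $\Sigma(w)\ge c(1+w)^{(D-3)/2}$ for $0<w\le2a_{\max}$.

Only these properties are used in Sections IV and V. For the strict model $w\Sigma(w)\le R$, so (P3) implies $R\to\infty$.

## III. RELATIONS TO OTHER MODELS

The Hamiltonian (2.2b) is the quantum Neumann model. Its variables were separated by Babelon and Talon [13], and its spectrum at fixed $N$ was studied numerically and semiclassically by Bellon and Talon [14]. Here $N$ must be sent to infinity at a critical point.

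We describe the zeros of the separated wave function by Stieltjes' electrostatic picture [15]. Replacing such zeros by a continuous density and expanding about it is familiar from Richardson's work on the pairing model [16], and the contour integration of Section IV B is the standard device for loop equations. In the critical window, however, that expansion has no small parameter. The new ingredient is a bound on the deviation from the continuous density that is uniform in the size, in the couplings and in the state.

The models also differ from the $O(n)$ theory on a torus at $n=\infty$, whose spectrum is given in Ref. [17]. There every momentum carries infinitely many components, and the spherical field has small fluctuations.

Appendix C shows that the crystal (2.2a) is a limit of strict models with additional high-frequency modes, and that these models obey (P1)–(P3). It is therefore enough to treat (2.2b), and we set $\epsilon=0$.

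We may also assume that the $a_j$ are distinct at finite $L$. Indeed, the sphere is compact, so a sufficiently small splitting changes all eigenvalues, and also $\phi$, $E^{(0)}$ and $E^{(1)}$, by less than $1/L$.

## IV. EXACT LEVELS OF THE FINITE SYSTEM

### A. Equations for the zeros

Let $p_k\in(a_{k-1},a_k)$ be the roots of $\sum_jQ_j^2/(p-a_j)=0$. In these coordinates the Schrödinger equation separates [13,14]. The eigenfunctions are $\prod_jQ_j^{l_j}\prod_k\psi(p_k)$, where $l_j\in\{0,1\}$, $\psi$ is real and entire, and $\psi(a_j)\ne0$. The function $f=\psi\prod_j(s-a_j)^{l_j/2}$ satisfies

$$
f''+\frac12\sum_j\frac{f'}{s-a_j}=\sum_j\frac{f_j}{s-a_j}\,f,\tag{4.1}
$$

with $\sum_jf_j=R^2/4$ and $\sum_ja_jf_j=RE/2-(N-1)(N-3)/16$.

In the variable $\int ds\,|\prod_j(s-a_j)|^{-1/2}$, Eq. (4.1) on the $N-1$ intervals is a regular multiparameter Sturm–Liouville problem. Its determinant is of Vandermonde type and has a fixed sign inside the product of the intervals. Klein's oscillation theorem and the associated expansion theorem [18] therefore give the following classification. For each label $\mathbf n=(l_0,l_1,\dots;m_1,m_2,\dots)$ there is exactly one eigenfunction for which $\psi$ has $m_j$ zeros in $(a_{j-1},a_j)$, and these eigenfunctions form a basis.

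The function $U=f\prod_j(s-a_j)^{1/4}$ obeys $U''=VU$. Here $V$ is rational, with poles only at the $a_j$, and

$$
V(s)=\frac{R^2}{4s}+\frac{8RE-3}{16s^2}+O(s^{-3}).\tag{4.2}
$$

As a function of $k=\sqrt{-s}$, the function $s^{-1/4}U$ solves a Schrödinger equation with energy $R^2$ and potential $O(k^{-2})$. For $\operatorname{Re}k\ge0$ it is thus a combination of solutions $e^{\pm iRk}[1+O(1/k)]$, with coefficients of equal modulus because $\psi$ is real. Hence $\psi$ has order $1/2$. By Rouché's theorem and reality, its large zeros are real and negative, with spacing in $k$ tending to $\pi/R$.

We have $U''=0$ at each zero $s_\alpha$ of $\psi$. Hadamard's factorization then gives

$$
\sum_{\gamma\ne\alpha}\frac2{s_\alpha-s_\gamma}+\sum_j\frac{1/2+l_j}{s_\alpha-a_j}=0 .\tag{4.3}
$$

A nonreal zero of largest imaginary part would violate (4.3), and so would a largest zero beyond $a_{\max}$. The zeros are therefore the $\sum_jm_j$ positive ones, together with a sequence $-w_i$ with $0<w_1<w_2<\cdots$ and $\sqrt{w_i}=\pi i/R+O(1)$.

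To the state $\mathbf n$ we attach the measures

$$
\nu=\sum_jl_j\delta_{a_j}+2\sum_{s_\alpha>0}\delta_{s_\alpha},\qquad\tilde\mu=\mu+\nu .
$$

A tilde on a quantity means that it is computed from $\tilde\mu$ in place of $\mu$, at the same $R$. By (4.3), the $w_i$ are mutually repelling charges in equilibrium in the field of $\tilde\mu$.

### B. The energy

With $k=\sqrt{(w-\phi)_+}$, define

$$
n(w)=\frac1\pi\int\Big(\frac k\omega-\arctan\frac k\omega\Big)d\mu,\qquad\rho(w)=n'(w)=\frac{k\,\Sigma(w)}{2\pi}.\tag{4.4}
$$

An elementary integration for each atom of $\mu$ gives

$$
\int\frac{d\mu(a)}{s-a}+2\int_\phi^\infty\frac{\rho(w)\,dw}{s+w}=\sqrt{s+\phi}\;S(s).\tag{4.5}
$$

For real $s<-\phi$, the left side taken as a principal value is zero.

The basic estimate, proved in Appendix A, is

$$
|\tilde\xi(w)|\le C,\qquad w_1\ge c\tilde\phi,\qquad\text{where }\ \tilde\xi(w)=\#\{i:w_i\le w\}-\tilde n(w).\tag{4.6}
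$$

*The constants in (4.6) are absolute.* Consequently, for $\operatorname{Re}s\ge0$,

$$
\eta(s):=\int_0^\infty\frac{\tilde\xi(w)\,dw}{(s+w)^2}\qquad\text{satisfies}\qquad|\eta|^2+|\eta'|\le\frac C{(|s|+\tilde\phi)^2}.\tag{4.7}
$$

Let $M=\sqrt{s+\tilde\phi}\,\tilde S$. Equation (4.5) gives $U'/U=M/2+\eta$, and therefore

$$
\frac{V-M^2/4}{\tilde S}=\frac1{4\sqrt{s+\tilde\phi}}+\frac{\sqrt{s+\tilde\phi}}2\,\frac{\tilde S'}{\tilde S}+\sqrt{s+\tilde\phi}\;\eta+\frac{\eta^2+\eta'}{\tilde S}.
$$

Integrate this identity around $[0,a_{\max}]$.

The left side is rational and has all its poles in that interval. Since $M^2/4=R^2/4s+R\tilde E^{(0)}/2s^2+\cdots$, Eq. (4.2) shows that its residues add up to $(E-\tilde E^{(0)})/2-3/(16R)$.

On the right, the first and third terms are analytic inside the contour. The second gives one half of the sum of $\sqrt{s+\tilde\phi}$ over the zeros of $\tilde S$, minus one half of the same sum over its poles. This equals $\tilde E^{(1)}/2$, as one sees by factorizing $\tilde\Sigma$ in (2.6) and using $\int_0^\infty\ln[(k^2+A^2)/(k^2+B^2)]\,dk=\pi(A-B)$.

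We obtain the exact formula

$$
E_{\mathbf n}=\tilde E^{(0)}+\tilde E^{(1)}+\mathcal R,\qquad\mathcal R=\frac3{8R}+\frac1{\pi i}\oint\frac{\eta^2+\eta'}{\tilde S}\,ds .\tag{4.8}
$$

As a check, let all $a_j=0$. Then $1/\tilde S$ is entire, and the ground-state energy from (4.8) is $N^2/8R-N/2R+3/8R$. This is the constant in (2.2b), as it must be.

The last integrand is regular at $s=0$, so the contour may be taken to bound the half-disc $\operatorname{Re}s>0$, $|s|<2a_{\max}$. On the arc, $\operatorname{Re}(s\tilde S)\ge2R/3$. On the imaginary axis all terms of $\tilde S(ir)$ lie in one quadrant, so $|\tilde S(ir)|\ge\tilde\Sigma(|r|)/\sqrt2$. Hence the arc contributes $O(1/R)$, and

$$
|\mathcal R|\le C\int_0^{2a_{\max}}\frac{dr}{(r+\tilde\phi)^2\,\tilde\Sigma(r)}+\frac CR .\tag{4.9}
$$

## V. SCALING FORM OF THE FREE ENERGY AT LOW TEMPERATURES

### A. The scaling functions

In this subsection $a_j$, $\mu$, $\omega$, $\Sigma$, $n$ and $\rho$ refer to the limiting spectrum $|2\pi\mathbf k|^\sigma$, with $\phi=y$. Labels $\mathbf n$ have finitely many nonzero entries.

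For a given label, consider configurations of distinct points $s_\alpha$ consisting of $m_j$ points in each interval $(a_{j-1},a_j)$ and a negative sequence $-w_i$, with $\#\{i:w_i\le w\}-n(w)$ bounded. We impose

$$
\lim_{\Lambda\to\infty}\Bigg[\sum_{\substack{\gamma\ne\alpha\\ s_\gamma>-\Lambda}}\frac2{s_\alpha-s_\gamma}-2\int_y^\Lambda\frac{\rho(w)\,dw}{w-y}\Bigg]+\sum_j\bigg[\frac{1/2+l_j}{s_\alpha-a_j}+\frac1{2\omega_j^2}\bigg]=0 .\tag{5.1}
$$

If $a_{j-1}=a_j$, the corresponding $m_j$ points are all fixed at $a_j$, and no equation is imposed on them.

A solution defines $\nu$, $\tilde\mu$ and $\eta$ as in Section IV. The shifted field $\tilde\phi=\tilde y$ is the unique solution of

$$
\int\frac{d\nu}{\tilde\omega}=\int\Big(\frac1\omega-\frac1{\tilde\omega}\Big)d\mu,\qquad\tilde\omega=\sqrt{a+\tilde y}.\tag{5.2}
$$

Set

$$
\begin{aligned}
\mathcal E_{\mathbf n}(y)={}&\int\tilde\omega\,d\nu-\int\frac{(\tilde\omega-\omega)^2}{2\omega}\,d\mu+\frac1\pi\int_0^\infty\ln\frac{\tilde\Sigma(\tilde y+k^2)}{\Sigma(y+k^2)}\,dk\\
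&-\frac1\pi\int_{-\infty}^\infty\frac{\eta(ir)^2+\eta'(ir)}{\tilde S(ir)}\,dr .
\end{aligned}\tag{5.3}
$$

**Main result.** *Let $1<D<3$, $0<u\le\infty$, and $0<y,\beta<\infty$. For every label, the system (5.1) has exactly one solution. In the scaling limit the ordered eigenvalues of $H-E^{(0)}-E^{(1)}$ converge, with multiplicities, to the ordered numbers $\mathcal E_{\mathbf n}(y)$. The total free energy is*

$$
F=\frac{\lambda}{L^z}\Big[E^{(0)}+E^{(1)}+X(y,\beta)+o(1)\Big],\qquad X(y,\beta)=-\frac1\beta\ln\sum_{\mathbf n}e^{-\beta\mathcal E_{\mathbf n}(y)},\tag{5.4}
$$

*and the series converges.*

The terms $E^{(0)}$ and $E^{(1)}$ are explicit and independent of the temperature. The functions $\mathcal E_{\mathbf n}$ and $X$ are universal: they do not depend on $u$, and they depend on $\mathcal J$ only through $\sigma$.

### B. A uniform bound on the levels

Return to finite $L$ and interpolate at fixed $R$ by $\mu_\theta=\mu+\theta\nu$, $0\le\theta\le1$. For the moment $\phi$, $\omega$, $\Sigma$ and $B=\int\omega^{-3}d\mu_\theta$ refer to $\mu_\theta$. A dot denotes $d/d\theta$, and $|\nu|$ is the mass of $\nu$.

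Both $E^{(0)}$ and $\pi n=Rk-\int\arctan(k/\omega)\,d\mu_\theta$ are stationary in $\phi$. Hence

$$
\dot\phi=\frac2B\int\frac{d\nu}\omega,\qquad\dot E^{(0)}=\int\omega\,d\nu,\qquad|\dot n(w)|\le\frac{|\nu|}2 .\tag{5.5}
$$

Differentiating $\Sigma(\phi+k^2)$ at fixed $k$ and using the first relation gives

$$
\dot\Sigma=-\int\frac{a\,d\nu}{\omega(k^2+\phi)(k^2+\omega^2)}+\frac{\dot\phi}2\int\frac{a\,d\mu_\theta}{\omega^3(k^2+\phi)(k^2+\omega^2)}-\dot\phi\int\frac{d\mu_\theta}{\omega(k^2+\omega^2)^2}.
$$

The last two terms have opposite signs, and each is at most $\dot\phi\,\Sigma/(k^2+\phi)$ in modulus. Also $(k^2+\phi)\Sigma\ge\phi B$. Therefore

$$
\frac{|\dot\Sigma|}\Sigma\le\frac1{\phi B}\int\frac{\omega\,d\nu}{k^2+\omega^2}+\frac{\dot\phi}{k^2+\phi},\qquad|\dot E^{(1)}|\le\frac{3|\nu|}{2\phi B}.\tag{5.6}
$$

By (P1) there is a constant $\phi_*$ such that $\phi^{3/2}B\ge3$ whenever $\phi\ge\phi_*$. In that range $|\dot E^{(1)}|\le\frac12\dot E^{(0)}$.

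On the remaining interval $0\le\theta\le\theta_*$, where $\phi\le\phi_*$, the zero mode gives $B\ge\frac12\phi^{-3/2}$. Thus $|\dot E^{(1)}|\le C|\nu|\le\frac12\dot E^{(0)}+C\int d\nu/\omega$. The integral of the last term over this interval is bounded, because by (2.4)

$$
\int_0^{\theta_*}d\theta\int\frac{d\nu}{\omega}\le C\theta_*\int\frac{d\nu}{\omega|_{\theta_*}}=C\int\Big(\frac1{\omega|_0}-\frac1{\omega|_{\theta_*}}\Big)d\mu\le C .
$$

Write $\delta E=\tilde E^{(0)}-E^{(0)}$. We have shown that $\tilde E^{(1)}-E^{(1)}\ge-\frac12\delta E-C$.

Next, $\dot E^{(0)}\ge\frac12\phi B\dot\phi\ge\dot\phi/(4\sqrt\phi)$, so $\delta E\ge\frac12\tilde\phi^{1/2}-C$. From now on untilded quantities again refer to $\theta=0$. Since $\tilde\Sigma\ge(\phi/\tilde\phi)^{1/2}\Sigma$, Eq. (4.9) and (P3) give

$$
|\mathcal R|\le C\tilde\phi^{\,1-D/2}+C\le\tfrac14\delta E+C ,
$$

where $D>1$ has been used. Finally $\delta E\ge\int\omega\,d\nu$, so (4.8) yields

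$$
E_{\mathbf n}-E^{(0)}-E^{(1)}\ge\frac14\Big(\sum_jl_j\omega_j+2\sum_jm_j\omega_{j-1}\Big)-C,\tag{5.7}
$$

with $C$ independent of $\mathbf n$ and $L$.

Because $\omega_j\ge c(1+j)^{1/3}$, the Boltzmann weights are dominated by a summable family independent of $L$. Only a bounded set of labels lies below any given energy. It remains to prove convergence for each fixed label.

### C. The limit $L\to\infty$

Fix $\mathbf n$. By (4.6) and (5.5), $|\#\{w_i\le w\}-n(w)|\le C+|\nu|/2$. By (P1) and (P2), the functions $\Sigma$, $n$ and $\rho$ converge locally uniformly. Each zero is therefore bounded, and from any sequence of sizes we can extract a subsequence along which all zeros converge. Appendix B shows that zeros do not collide with one another or with the $a_j$, except inside intervals that shrink to a point.

At finite $L$, Eq. (4.5) at $s=-\phi$ reads $2\int\rho\,dw/(w-\phi)=\sum_j1/(2\omega_j^2)$. Thus (4.3) already has the form (5.1).

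The tails of (5.1) are uniformly small. In the sum over $j$ the terms are $O(a_j^{-2})$. In the first bracket the region $w>\Lambda$ contributes $O(\Lambda^{-1/2})$, by the bound on the counting function and $\rho\le C\sqrt w$. Hence every limit point solves (5.1). Appendix B proves that this solution is unique, so the whole sequence converges.

It remains to take the limit in (4.8).

- By (2.4), $\delta E$ equals the first two terms of (5.3). They converge by (P2), as does $\tilde\phi$.
- The difference $\tilde E^{(1)}-E^{(1)}$ is the third term. Its integrand is bounded by $C/(1+k^2)$, by (5.6).
- In $\mathcal R$, the constant and the arc are $O(1/R)$. On the imaginary axis the integrand converges pointwise, and by (4.7) and (P3) it is bounded by $C(1+|r|)^{-(D+1)/2}$. This is integrable because $D>1$.

Thus $E_{\mathbf n}-E^{(0)}-E^{(1)}\to\mathcal E_{\mathbf n}$. Together with (5.7), this proves the main result.

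## VI. ANALYSIS OF THE SCALING FUNCTIONS

### A. Comparison with the mean constraint

For the mean spherical model, and for the approximating Hamiltonian of the crystal, the bracket in (5.4) is replaced by $E^{(0)}+X^{\rm mean}+o(1)$. In the present variables the zero-field result of Refs. [3,5] is

$$
X^{\rm mean}(y,\beta)=\sup_{y'>0}\sum_j\bigg[-\frac{(\omega_j'-\omega_j)^2}{4\omega_j}+\frac1\beta\ln\big(1-e^{-\beta\omega'_j}\big)\bigg],\qquad\omega_j'=\sqrt{a_j+y'} .\tag{6.1}
$$

*For no $y$ is $X-X^{\rm mean}$ independent of $\beta$.* In particular, the discrepancy is present at $\lambda=\lambda_c$, and it cannot be removed by a shift of the ground-state energy.

To prove this, let $\beta\to\infty$. The sum in (6.1) is concave in $y'$. At $y'=y$ its first derivative is $e^{-\beta\sqrt y}[1+o(1)]/(2\sqrt y)$. Its second derivative near $y$ tends to $-B/4$, where $B=\frac12\sum_j\omega_j^{-3}$. Therefore

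$$
\beta X^{\rm mean}=\sum_j\ln\big(1-e^{-\beta\omega_j}\big)+\frac{\beta\,e^{-2\beta\sqrt y}}{2yB}\,[1+o(1)].\tag{6.2}
$$

By (5.4) and (5.7), up to an error $o(e^{-2\beta\sqrt y})$, the function $\beta X$ is linear in $\beta$ plus finitely many exponentials with constant coefficients. The same is true of the first term in (6.2). No such expression can reproduce the term $\beta e^{-2\beta\sqrt y}$, and the claim follows.

### B. The energy gap

Let $\Delta(y)$ be the excitation energy of the lowest state odd in the order parameter $Q_0$. Its label has $l_0=1$ and all other entries zero. The harmonic approximation gives $\Delta=\sqrt y$.

#### 1. Disordered side

For $y\ge1$ the limiting spectrum satisfies $yB\ge cy^{(D-1)/2}$ and $\tilde\Sigma(r)\ge c(r+\tilde y)^{(D-3)/2}$. Equations (4.9), (5.5) and (5.6) then give $\mathcal E_{\mathbf n}=\int\omega\,d\nu+O(y^{(1-D)/2})$ for each label. In particular,

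$$
\Delta(y)=\sqrt y+O\big(y^{(1-D)/2}\big),\qquad y\to\infty .\tag{6.3}
$$

The harmonic gap is thus recovered on leaving the critical window.

#### 2. Ordered side

Here the harmonic approximation fails qualitatively. We show that

$$
0\le\Delta(y)\le Ce^{-c/\sqrt y},\qquad y\to0 .\tag{6.4}
$$

Work in the strict lattice model with large $L$ and small $\phi$. The constants below are independent of both. Let $U_0,U_1$ belong to the ground state and the odd state, and put

$$
W_i=U_i'/U_i,\qquad\zeta=W_1-W_0,\qquad G=V_1-V_0 .
$$

Then $(\zeta U_0U_1)'=GU_0U_1$, and $\zeta U_0U_1$ vanishes at every $a_j$ with $j\ge1$. So $G$ has a zero in each of the $N-2$ intervals to the right of $a_1$.

The function $G$ has only simple poles and behaves as $R\Delta/2s^2$ at infinity, so it has no other zeros. By interlacing,

$$
sG(s)=\sum_{j\ge1}\frac{g_j}{s-a_j},\qquad g_j>0 .
$$

In the strip $a_1/4\le\operatorname{Re}s\le3a_1/4$ it follows that $|G(s)|\le C|G(a_1/2)|/|s|$. On the real segment of the strip, $|G|\asymp|G(a_1/2)|$.

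By (4.6) and (5.5), $W_i=\frac12\sqrt{s+\phi}\,S+\eta_i$ with $|\eta_i|+|s\eta_i'|\le C/|s|$ for $\operatorname{Re}s>0$. On $[a_1/8,3a_1/4]$ the zero mode dominates $S$, so $W_0+W_1\ge c/\sqrt\phi$ there. On $(0,a_1)$ the function

$$
\zeta\,|U_0U_1|=\int_s^{a_1}|GU_0U_1|\,ds'
$$

is positive and decreasing. Comparing with its value at $a_1/8$ gives $\zeta\le C\delta$ on $[a_1/4,3a_1/4]$, where $\delta=e^{-c/\sqrt\phi}$. The same integral at $s=a_1/2$ then gives $|G(a_1/2)|\le C\delta$.

Each $W_i$ is a sum of real poles with positive residues, so $|U_0U_1|$ increases along vertical lines leaving the real axis. Integrating $(\zeta U_0U_1)'=GU_0U_1$ along these lines gives $|\zeta|\le C\delta\ln(2+|s|)$ in the strip. By Cauchy's estimate the same bound holds for $\zeta'$ on the line $\operatorname{Re}s=a_1/2$.

Now $G=\zeta'+\zeta(W_0+W_1)$. All poles of $G/S$ lie to the right of this line, and $G/S\sim\Delta/2s$ at infinity. As in Section IV B,

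$$
\Delta=\frac1{\pi i}\oint\frac{\zeta'+\zeta(\eta_0+\eta_1)}{S}\,ds,\tag{6.5}
$$

where the contour runs along the line and is closed by the arc $|s|=2a_{\max}$. The arc contributes $O(1/R)$.

On the line, $|S|\ge c|s|^{(D-3)/2}$. For $|\operatorname{Im}s|\ge1$ this follows from the imaginary part of $S$, and otherwise from the zero mode. The numerator in (6.5) is at most $C\min\{\delta\ln(2+|s|),|s|^{-2}\}$. Splitting the integral at $|s|=\delta^{-1/2}$ and letting $L\to\infty$ gives $\Delta\le C\delta^{(D-1)/4}\ln(1/\delta)$, which proves (6.4).

Physically, the order parameter must tunnel between its two signs. A harmonic zero mode has no such barrier.

### C. Two-dimensional case

Take the strict model with $d=2$, $\mathcal J=2\sum_i(1-\cos q_i)$ and $R=L/\lambda_c+x$, with $x$ fixed. The term $E^{(0)}$ consists of a bulk part and a function of $x$, as found in Ref. [3]. To complete the expansion of $F$ we need $E^{(1)}$. Define

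$$
g(\kappa)=\int\frac{d^2q}{(2\pi)^2}\,\frac{\kappa^2}{2\sqrt{\mathcal J}\,(\kappa^2+\mathcal J)} .
$$

Then $g=\kappa/8+O(\kappa^2)$ at small $\kappa$, and $g=1/\lambda_c+O(\kappa^{-2})$ at large $\kappa$. Equation (2.4) gives

$$
k^2\Sigma(\phi+k^2)=Lg(k/L)+x-\Theta(k),
$$

where $\Theta$ is the sum $\sum_j\omega_j/[2(k^2+\omega_j^2)]$ minus the corresponding Brillouin-zone integral at $\phi=0$.

The first derivative of the summand in $\phi$, and its second derivatives in $L\mathbf q$, are bounded by $C/[\omega(k^2+\omega^2)]$. The midpoint rule therefore gives $|\Theta|\le Ck^{-2}Lg(k/L)$ for $k\ge1$.

From the integrand of (2.6) subtract $\ln(\lambda_cg)$ and, for $k>1$, also $(x/L)(1/g-\lambda_c)$. The remainder is bounded by $C/k^2$ for $k>1$ and by $C+|\ln k|$ for $k\le1$. Since $Lg(k/L)\to k/8$, dominated convergence yields

$$
E^{(1)}=c_0L+\frac8\pi\,x\ln L+c_1x+\frac1\pi\int_0^\infty\Big[\ln\big(8k\,\Sigma(y+k^2)\big)-\frac{8x}k\,\mathbf 1_{k>1}\Big]dk+o(1).\tag{6.6}
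$$

Here $\Sigma$ is the limiting function, and

$$
c_0=\frac1\pi\int_0^\infty\ln(\lambda_cg)\,d\kappa,\qquad c_1=\frac1\pi\int_0^\infty\Big(\frac1g-\lambda_c-\frac8\kappa\mathbf 1_{\kappa<1}\Big)d\kappa .
$$

Thus $F/\lambda$ contains two finite-size terms absent from the mean spherical model: the constant $c_0$, and $(8/\pi)\,x\,L^{-1}\ln L$. The constant, and for $x\ne0$ the logarithm, are larger than the scaling part, which is of order $1/L$. The Privman–Fisher form holds after they and the regular term $c_1x/L$ are subtracted.

## VII. SUMMARY

The strict quantum spherical model and the Schneider–Stoll–Beck crystal have the same finite-size scaling limit at their quantum critical point for all $1<d/z<3$. Every scaled level is given by (5.1)–(5.3), and the free energy by (5.4). The proof rests on the exact formula (4.8) and the uniform estimate (4.6).

In the fully finite geometry the harmonic approximation does not reproduce this limit. Its free-energy scaling function is different throughout the critical window. It misses the exponentially small gap (6.4) and, in two dimensions, the logarithm in (6.6).

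The results are confined to zero field, since the separation of variables used here does not apply when a linear term is added. The scaling functions are determined by a uniquely solvable system of equations, not in closed form, and we have not evaluated them numerically. The marginal dimensions $d/z=1$ and $d/z=3$ are not covered.

## APPENDIX A: DISTRIBUTION OF THE ZEROS

We prove (4.6) and omit the tildes. The measure $\mu$ is now any finite positive atomic measure with bounded support in $[0,\infty)$ and an atom of mass at least $1/2$ at the origin. All constants are absolute.

For an increasing sequence $b$, define the force

$$
\mathcal F_i(b)=\sum_{m\ne i}\frac2{b_i-b_m}+\int\frac{d\mu(a)}{b_i+a}.
$$

The true zeros satisfy $\mathcal F_i(w)=0$.

### 1. Comparison principle

*If $b_i>0$ and $\mathcal F_i(b)\le0$ for all $i$, and $b_i-w_i\to+\infty$, then $w_i\le b_i$ for all $i$.*

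Otherwise $w_i-b_i$ attains a positive maximum at some $i$. There $w_i-w_m\ge b_i-b_m$ for every $m$, and the two sides have the same sign. Hence $0=\mathcal F_i(w)<\mathcal F_i(b)\le0$, a contradiction.

In the same way, $w_i\ge b_i$ for all $i$ if $b_i-w_i\to-\infty$ and $\mathcal F_i(b)\ge0$ whenever $b_i>0$.

### 2. The force on the quantiles

Take any $\phi>0$. Define $v(m)$ by $n(\phi+v(m))=m$, and let $\bar w_i=\phi+v(i)$. With $v=w-\phi$, Eq. (4.4) gives $|v\rho'|\le\rho/2$ and $|v^2\rho''|\le C\rho$. Consequently $\frac23v\rho\le n\le2v\rho$, and

$$
\frac23\le\frac{m\,v'(m)}{v(m)}\le2,\qquad m^2|v''|+m^3|v'''|\le Cv .\tag{A1}
$$

By (4.5), $\mathcal F_i(\bar w)/2$ is the sum of $1/[v(i)-v(m)]$ over integers $m\ge1$, $m\ne i$, minus its principal-value integral over $m>0$.

On $0<m<2i$ subtract $1/[v'(i)(i-m)]$, whose sum and integral both vanish. What is left has supremum and total variation at most $C/v(i)$. On $[i/2,2i]$ this follows from Taylor's formula and (A1). Outside that interval it follows from the monotonicity of each term. Thus

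$$
|\mathcal F_i(\bar w)|\le C_0/v(i).\tag{A2}
$$

### 3. Barriers

For an upper barrier take $b_i=\bar w_{i+K}$. Removing the first $K$ points lowers the force on $b_i$ by at least $2K/v(i+K)$. Hence $\mathcal F_i(b)\le0$ when $2K\ge C_0$.

For a lower barrier put $\ell=v(1)$, and add to the sequence $\bar w$ the points

$$
\phi-\kappa\ell(1+j/K),\qquad j=1,\dots,K,\qquad K=\lceil2C_0\kappa\rceil,\quad\kappa\ge1 .
$$

They exert on $\bar w_i$ a force of at least $2K/(3\kappa v(i))$, which exceeds the bound (A2).

Consider an added point $b>0$. By monotonicity, $\sum_m(\bar w_m-b)^{-1}\le\int\rho\,dw/(w-b)$. By (4.5), the force on $b$ from $\mu$ and the $\bar w_m$ is therefore at least $\sqrt{\phi-b}\,\Sigma(b)$. Since

$$
1=n(\phi+\ell)\le\ell^{3/2}\Sigma(\phi+\ell)/\pi\le\ell^{3/2}\Sigma(b)/\pi ,
$$

this force is at least $\pi\sqrt\kappa/\ell$. The other added points contribute at least $-2K(1+\ln K)/(\kappa\ell)$. For a sufficiently large absolute $\kappa$, the total is positive.

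The quantiles satisfy $\sqrt{\bar w_i}=\pi i/R(\phi)+O(1)$, where $R(\phi)=\int d\mu/\omega$ is decreasing. Use the upper barrier with $\phi$ slightly above its true value, and the lower barrier with $\phi$ slightly below it. The conditions at infinity in the comparison principle then hold. Letting $\phi$ tend to its true value gives

$$
w_i\le\bar w_{i+K},\qquad w_{i+K}\ge\bar w_i ,
$$

so $|\xi|\le K+1$.

### 4. The first zero

At most $K$ of the $w_i$ lie below $\phi$. Choose $p\in[\phi/4,\phi/2]$ at distance at least $c\phi$ from all of them. For $w_i<p$, Eq. (4.5) turns the equilibrium condition into

$$
\sqrt{\phi-w_i}\,\Sigma(w_i)+\sum_{\substack{w_m<p\\ m\ne i}}\frac2{w_i-w_m}+2\int_p^\infty\frac{d\xi(w)}{w_i-w}=0 .
$$

Integration by parts shows that the last term is $O(1/\phi)$. Add these equations, so that the mutual forces cancel, and use $\Sigma(w)\ge1/(2w\sqrt\phi)$. If $w_1<p$, this gives $1/w_1\le C/\phi$. In either case $w_1\ge c\phi$.

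## APPENDIX B: SEPARATION OF THE ZEROS AND UNIQUENESS

### 1. Separation

Fix a label. A bounded window contains a bounded number of zeros and points $a_j$, uniformly in $L$. By the tail estimates of Section V C, the charges at distance at least $c$, together with the counterterms of (5.1), produce a bounded field.

Take a zero $s_\alpha$ and a point $p>s_\alpha$ at a bounded distance, with no $a_j$ between them and with $p$ at distance at least $c$ from all charges. Add the equations of the zeros in $[s_\alpha,p]$. Their mutual forces cancel, all nearby charges to their left push in the same direction, and the remaining field is bounded. So the distance from $s_\alpha$ to its left neighbor is bounded below. The mirror argument treats right neighbors.

In an interval $(a_{j-1},a_j)$ that does not shrink, choose $p$ in the middle third and argue on both sides of it. For the negative zeros use $w_1\ge c\phi$. This proves the separation used in Section V C.

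Now take any solution of (5.1), and write $v_i=v(i)$ and $h=v_i/i$. By (A1) and the bounded deviation of the counting function, $h\asymp1/\rho(w_i)$ and $w_i=\bar w_i+O(h)$.

Suppose that $i$ is large and $w_{i+1}-w_i<h$. Enclose both points in an interval $I$ of length $O(h)$ whose ends are at distance at least $ch$ from all $w_m$. By (4.5), the force on a point $w_m\in I$ consists of the forces from the other points of $I$, plus

$$
\int\frac{d\nu(a)}{w_m+a}-2\,{\rm PV}\!\!\int_I\frac{\rho(w)\,dw}{w_m-w}+2\int_{I^c}\frac{d\xi(w)}{w_m-w}=O(1/h),
$$

where $\xi=\#\{w_i\le w\}-n(w)$. Adding the equations with $m>i$ and $w_m\in I$ gives $w_{i+1}-w_i\ge ch$. Combined with the boundedness of $\xi$, this yields

$$
|w_i-w_j|\ge c\,|v_i-v_j|\qquad\text{for all }i,j.\tag{B1}
$$

### 2. Uniqueness

Let $s_\alpha$ and $s'_\alpha$ be two solutions with the same label, matched in order, and let $\delta_\alpha=s_\alpha-s'_\alpha$. For the $i$-th negative point, $|\delta_i|\le Cv_i/i$. Subtracting the equations gives

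$$
\sum_{\gamma\ne\alpha}\Pi_{\alpha\gamma}(\delta_\alpha-\delta_\gamma)+\kappa_\alpha\delta_\alpha=0,\qquad\Pi_{\alpha\gamma}=\frac2{(s_\alpha-s_\gamma)(s'_\alpha-s'_\gamma)}>0 .
$$

The sum runs over the movable points and converges absolutely. The coefficient $\kappa_\alpha$ comes from the fixed charges. It is positive because corresponding points lie on the same side of every $a_j$.

We use the standard logarithmic cutoff. Put $\chi_\alpha=1$ on the positive points and $\chi_i=(1-\ln i/\ln\Lambda)_+$ on the negative ones. Multiply by $\chi_\alpha^2\delta_\alpha$ and sum. The identity

$$
(\delta_\alpha-\delta_\gamma)(\chi_\alpha^2\delta_\alpha-\chi_\gamma^2\delta_\gamma)=(\chi_\alpha\delta_\alpha-\chi_\gamma\delta_\gamma)^2-\delta_\alpha\delta_\gamma(\chi_\alpha-\chi_\gamma)^2
$$

gives

$$
\sum_\alpha\kappa_\alpha\chi_\alpha^2\delta_\alpha^2\le\sum_{\alpha<\gamma}\Pi_{\alpha\gamma}|\delta_\alpha\delta_\gamma|(\chi_\alpha-\chi_\gamma)^2 .\tag{B2}
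$$

By (A1) and (B1),

$$
\Pi_{ij}|\delta_i\delta_j|\le\begin{cases}C(j-i)^{-2},&i<j\le2i,\\ C(ij)^{-1}(i/j)^{2/3},&j>2i.\end{cases}
$$

Also $|\chi_i-\chi_j|\le\ln(j/i)/\ln\Lambda$. The sum over $j>i$ is therefore at most $C/(i\ln^2\Lambda)$, and only $i\le\Lambda$ contributes. Pairs containing a positive point contribute $O(1/\ln^2\Lambda)$ in total.

The right side of (B2) is thus $O(1/\ln\Lambda)$. Letting $\Lambda\to\infty$ gives $\delta_\alpha=0$ for every $\alpha$.

## APPENDIX C: THE ANHARMONIC CRYSTAL AS A LIMIT OF STRICT MODELS

Fix $L$. Add to the lattice modes $2\Gamma$ further modes with $a=A$, and impose the strict constraint with squared radius $R_*$, where

$$
\Gamma=2\epsilon A^{3/2},\qquad R_*=R+2\epsilon A .
$$

Let $A\to\infty$ through values for which $2\Gamma$ is an integer.

Consider the sector invariant under rotations of the added modes. Its states are functions of $Q$ on the ball $r:=R_*-Q^2>0$, with weight $r^{\Gamma-1}$. After multiplication of the wave function by $r^{(\Gamma-1)/2}$, the Hamiltonian (2.2b) of the enlarged system becomes

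$$
-\frac12\nabla\cdot\Big(1-\frac{QQ^{\mathsf T}}{R_*}\Big)\nabla+\frac12\sum_ja_jQ_j^2+\frac{(\Gamma-1)^2}{2r}+\frac{Ar}2+\frac{N^2-1}{8R_*}.\tag{C1}
$$

The two terms containing $r$ add up to

$$
(\Gamma-1)\sqrt A+\frac A{2r}\big(R-Q^2+A^{-1/2}\big)^2 .
$$

Here $A/2r\to1/4\epsilon$ locally uniformly, and $A/2r\ge A/2R_*$ everywhere. So, apart from the constant $(\Gamma-1)\sqrt A$, the coefficients of (C1) converge locally uniformly to those of (2.2a), and the potential is uniformly confining. Dirichlet–Neumann bracketing on a large fixed ball gives convergence of each eigenvalue.

A sector of angular momentum $l\ge1$ in the added modes is described by (C1) with $\Gamma$ replaced by $\Gamma+l$. Its levels lie at least $l\sqrt A$ above $(\Gamma-1)\sqrt A$, and they escape to infinity.

For the enlarged system, marked by a star, expansion of $\sqrt{A+\phi}$ in (2.4) shows that the spherical field tends to that of the crystal, and that $E_*^{(0)}=\Gamma\sqrt A+E^{(0)}+o(1)$. Equation (2.6) gives

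$$
E_*^{(1)}=-\sqrt{A+\phi}+\frac1\pi\int_0^\infty\ln\bigg[1+\frac1{R_*}\int\frac{(A-a)\,d\mu}{\omega(k^2+\omega^2)}\bigg]dk=-\sqrt A+E^{(1)}+o(1).
$$

Hence each eigenvalue of $H_*-E_*^{(0)}-E_*^{(1)}$ tends to the corresponding eigenvalue of $H-E^{(0)}-E^{(1)}$ for the crystal.

The enlarged systems obey (P1)–(P3), with uniform constants for all sufficiently large $A$.

- For (P1), note that $\epsilon\to0$ as $L\to\infty$, so the total number of modes is below $A^{3/2}$.
- For (P2), the added modes contribute at most $4\epsilon$ to $\sum_j\omega_j^{-3}$.
- For (P3), they contribute at least $\epsilon/3$ to $\Sigma(w)$ when $w\le2A$. By (2.3), $\epsilon\ge cw^{(D-3)/2}$ for $w\ge cL^\sigma$, and smaller $w$ are covered by the lattice modes.

Choose $A=A(L)$ so large that the spherical field and the first $L$ subtracted levels are within $1/L$ of those of the crystal. Section V then gives convergence of the crystal's levels to the same $\mathcal E_{\mathbf n}$. The lower bound on the ordered levels implied by (5.7) is uniform in $A$, so it passes to the crystal. Dominated convergence gives (5.4) for $0<u<\infty$.

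## REFERENCES

1. G. Obermair, in *Dynamical Aspects of Critical Phenomena*, edited by J. I. Budnick and M. P. Kawatra (Gordon and Breach, New York, 1972).
2. T. Vojta, Phys. Rev. B **53**, 710 (1996).
3. H. Chamati, D. M. Danchev, E. S. Pisanova and N. S. Tonchev, arXiv:cond-mat/9707280; see also H. Chamati, E. S. Pisanova and N. S. Tonchev, Phys. Rev. B **57**, 5798 (1998).
4. V. Privman and M. E. Fisher, Phys. Rev. B **30**, 322 (1984).
5. H. Chamati, D. M. Danchev and N. S. Tonchev, Eur. Phys. J. B **14**, 307 (2000).
6. J. G. Brankov, D. M. Danchev and N. S. Tonchev, *Theory of Critical Phenomena in Finite-Size Systems: Scaling and Quantum Effects* (World Scientific, Singapore, 2000).
7. D. M. Dantchev and S. Dietrich, Phys. Rep. **1005**, 1 (2023).
8. N. Titov and A. Trombettoni, arXiv:2601.14119.
9. T. Schneider, E. Stoll and H. Beck, Physica A **79**, 201 (1975).
10. N. N. Bogolyubov Jr., J. G. Brankov, V. A. Zagrebnov, A. M. Kurbatov and N. S. Tonchev, Russ. Math. Surveys **39**(6), 1 (1984).
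11. N. M. Plakida and N. S. Tonchev, Physica A **136**, 176 (1986).
12. J. G. Brankov, Physica A **168**, 1035 (1990).
13. O. Babelon and M. Talon, Nucl. Phys. B **379**, 321 (1992).
14. M. Bellon and M. Talon, arXiv:hep-th/0407005 and arXiv:hep-th/0507207.
15. T. J. Stieltjes, Acta Math. **6**, 321 (1885).
16. R. W. Richardson, J. Math. Phys. **18**, 1802 (1977).
17. S. Whitsitt and S. Sachdev, Phys. Rev. B **94**, 085134 (2016); S. Whitsitt, M. Schuler, L.-P. Henry, A. M. Läuchli and S. Sachdev, arXiv:1701.03111.
18. H. Volkmer, *Multiparameter Eigenvalue Problems and Expansion Theorems*, Lecture Notes in Mathematics Vol. 1356 (Springer, Berlin, 1988).
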